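\documentclass[seceq]{ptptex}

\newcommand{\definition}{\stackrel{\text{d}}{\equiv}}
\newcommand{\tr}{\mathop{\mathrm{tr}}\nolimits}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\notypesetlogo

\title{Nonlinear Completion of Massive Gravity with Positive Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\abst{
A nonlinear completion of massive gravity is given whose total energy is nonnegative for all asymptotically flat initial data, however large, and vanishes only for flat spacetime. The model has five modes of equal mass and no ghost. The proof rests on a sharp inequality between scalar curvature and volume. For the minimal de Rham--Gabadadze--Tolley theory, positivity is proved for maximal data without any symmetry and for all spherically symmetric data.
}

\begin{document}

\maketitle

\section{Introduction}

Hamamoto\cite{H} considered two linear theories of a massive tensor field: the pure-tensor (PT) model of Fierz and Pauli, and the additional-scalar-ghost (ASG) model. He constructed a nonlinear completion of the latter and treated its ghost by ghost condensation.\cite{ACLM} The positivity of energy obtained in this way concerns the quadratic Lagrangian of small excitations around a new background. Flat spacetime becomes a false vacuum, and the completion of the PT model was left open.

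Completions with five degrees of freedom have since been found. The Lorentz-invariant ones are due to de Rham, Gabadadze and Tolley (dRGT),\cite{dRGT,HR} and the general rotationally invariant ones to Comelli, Nesti and Pilo.\cite{CNP1,CNP2} Counting degrees of freedom does not settle the sign of the energy. Volkov\cite{V} found spherically symmetric dRGT data of arbitrarily negative energy. All his regular and asymptotically flat examples had positive energy, and he suggested that a positive energy theorem might hold for such fields. Reference~\citen{CNP1} gives a family with Hamiltonian $\int\sqrt{\gamma}\,\mathcal{C}(\gamma)$, where $\gamma$ is the spatial metric and $\mathcal{C}$ can be chosen positive. This does not compare a configuration with flat spacetime. When all five modes propagate on the flat background, $\sqrt{\gamma}\,\mathcal{C}$ has a nonzero first variation there, so it takes both signs once its vacuum value is subtracted. Apart from weak fields and special spherically symmetric families, we know of no proof that flat spacetime minimizes the energy in a four-dimensional theory of massive gravity.

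Here we prove such a theorem. We add one term to Hamamoto's Lagrangian and show that flat spacetime is then the unique state of lowest energy among \emph{all} asymptotically flat data. No smallness or symmetry is assumed. We also obtain positivity for two classes of large data in the minimal dRGT theory, which is a completion of the PT model.

The linear theory is described in \S 2, and its completion in \S 3, where the energy turns out to be an excess of spatial volume. In \S 4 we bound this volume from below by means of the scalar curvature. The positive energy theorem follows in \S 5. The PT model is treated in \S 6, and \S 7 discusses the scope of the results.

\section{Linear theory}

With $\eta_{\mu\nu}=(-1,+1,+1,+1)$, the linear models of Ref.~\citen{H} are
\begin{equation}
L_{m}^{a}=\frac12h^{\mu\nu}(\Lambda h)_{\mu\nu}
-\frac{m^{2}}{2}\left(h^{\mu\nu}h_{\mu\nu}-ah^{2}\right),
\end{equation}
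where $\Lambda h$ is $-2$ times the linearized Einstein tensor. The PT model has $a=1$. The ASG model has $a=\frac12$, and its field equations are equivalent to
\begin{equation}
(\square-m^{2})h_{\mu\nu}=0,\qquad
\partial^{\nu}h_{\mu\nu}=\frac12\partial_{\mu}h .
\label{eq:asg}
\end{equation}
They describe six modes, one of which is the ghost.

We start instead from
\begin{equation}
L_{\text{lin}}=L_{m}^{a=\frac12}+\frac{m^{2}}{4}h_{00}^{2}.
\label{eq:lin}
\end{equation}
The added term cancels $h_{00}^{2}$ in the mass term. This way of removing the sixth mode is due to Rubakov and Dubovsky.\cite{RD} The field equation is
\begin{equation}
(\Lambda h)^{\mu\nu}=m^{2}\left(h^{\mu\nu}-\frac12\eta^{\mu\nu}h
-\frac12\delta^{\mu}_{0}\delta^{\nu}_{0}h_{00}\right).
\end{equation}
The time component of its divergence gives $\partial_{0}h_{kk}=2\partial_{k}h_{0k}$. The linearized $R_{00}$ is therefore $-\frac12\Delta h_{00}$, and the $00$ component of the trace-reversed equation becomes
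\begin{equation}
\left(\Delta-\frac34m^{2}\right)h_{00}=0 .
\end{equation}
Thus the bounded solutions are exactly those of \eqref{eq:asg} with $h_{00}=0$.

For a plane wave, $\omega^{2}=k^{2}+m^{2}$. The second equation of \eqref{eq:asg} fixes $h_{0i}$ in terms of $h_{ij}$ and leaves the single condition $(\omega^{2}+k^{2})h_{jj}=2k_{i}k_{j}h_{ij}$. Five modes of mass $m$ remain, as in the PT model.

\section{Nonlinear completion}

Put $g_{\mu\nu}=\eta_{\mu\nu}+2\kappa h_{\mu\nu}$. Let $\phi^{\mu}$ be the four Goldstone scalars of Ref.~\citen{H}, normalized so that $\phi^{\mu}=x^{\mu}$ in the vacuum, and let
\begin{equation}
G^{\mu\nu}\definition g^{\rho\sigma}\partial_{\rho}\phi^{\mu}\partial_{\sigma}\phi^{\nu}.
\end{equation}
Hamamoto's completion of the ASG model, before condensation, is
\begin{equation}
\tilde{L}_{m}=\frac{1}{2\kappa^{2}}\sqrt{-g}\left[R+\frac{m^{2}}{2}
\left(2-G^{\mu\nu}\eta_{\mu\nu}\right)\right].
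\end{equation}
Our model is
\begin{align}
L&=\tilde{L}_{m}+\frac{m^{2}}{4\kappa^{2}}\sqrt{-g}\left(\sqrt{-G^{00}}-1\right)^{2}
\nonumber\\
&=\frac{1}{2\kappa^{2}}\sqrt{-g}\left[R-p\left(G^{ij}\delta_{ij}-3\right)
-2p\sqrt{-G^{00}}\right],\qquad p=\frac{m^{2}}{2}.
\label{eq:L}
\end{align}
It reduces to \eqref{eq:lin} for $\phi^{\mu}=x^{\mu}$ and $\kappa\to0$. Its mass term depends only on the BRS scalars $G^{\mu\nu}$, so the BRS invariance of Ref.~\citen{H} is retained. The square root is a cuscuton term,\cite{ACG} and \eqref{eq:L} is a member of the five-degree-of-freedom family of Ref.~\citen{CNP1}. We allow minimally coupled matter with stress tensor $T_{\mu\nu}$.

Let $u$ be the future unit normal to the surfaces of constant $\phi^{0}$, and put $N=(-G^{00})^{-1/2}$. The field equations are
\begin{gather}
R_{\mu\nu}=p\left[\partial_{\mu}\phi^{i}\partial_{\nu}\phi^{i}-\frac32g_{\mu\nu}
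+\frac1N\left(\frac12g_{\mu\nu}-u_{\mu}u_{\nu}\right)\right]
+\kappa^{2}\left(T_{\mu\nu}-\frac12g_{\mu\nu}T\right),
\label{eq:ein}\\
\nabla_{\mu}u^{\mu}=0,\qquad \square_{g}\phi^{i}=0 .
\label{eq:phi}
\end{gather}
They have a regular massless limit: at $m=0$ they are Einstein's equations with maximal slicing and harmonic spatial coordinates.

From now on we use the gauge $\phi^{\mu}=x^{\mu}$, in which $N$ is the lapse. We denote the spatial metric by $\gamma_{ij}$, its determinant by $\gamma$ and its scalar curvature by $R_{\gamma}$. We also write
\begin{equation}
K=\frac12\mathcal{L}_{u}\gamma,\qquad \xi^{i}=\frac{N^{i}}{N},\qquad
\xi^{2}=\delta_{ij}\xi^{i}\xi^{j},\qquad \varepsilon=T(u,u).
\end{equation}
Data are called \emph{asymptotically flat} if they are smooth on $\mathbf{R}^{3}$ and if $\gamma_{ij}-\delta_{ij}$, $K_{ij}$, $\xi^{i}$, $T_{\mu\nu}$ and each of their spatial derivatives are $O(|x|^{-q})$ for some $q>3$. This fall-off is appropriate to a massive field, which has no Newtonian tail.

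The surface terms of general relativity then vanish. Up to a constant, chosen so that flat spacetime has zero energy, the Hamiltonian is
\begin{multline}
\mathcal{E}=\int d^{3}x\,\biggl\{N\mathcal{H}+N^{i}\mathcal{H}_{i}
+\frac{p\sqrt{\gamma}}{2\kappa^{2}}\left[N(\gamma^{ij}\delta_{ij}-3)
-\frac{\delta_{ij}N^{i}N^{j}}{N}\right]\\
+\frac{p}{\kappa^{2}}\left(\sqrt{\gamma}-1\right)\biggr\}.
\label{eq:ham}
\end{multline}
Here $\mathcal{H}=\sqrt{\gamma}\,[\,(|K|^{2}-(\tr K)^{2}-R_{\gamma})/2\kappa^{2}+\varepsilon\,]$ and $\mathcal{H}_{i}$ are the usual constraint functions. The equation for $N^{i}$ determines $\xi^{i}$ through $\kappa^{2}\mathcal{H}_{i}=p\sqrt{\gamma}\,\delta_{ij}\xi^{j}$. The equation for $N$ and the first equation of \eqref{eq:phi} give the two constraints
\begin{equation}
R_{\gamma}=|K|^{2}+p\left(\gamma^{ij}\delta_{ij}-3+\xi^{2}\right)+2\kappa^{2}\varepsilon,
\qquad \tr K=0 .
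\label{eq:con}
\end{equation}

Preservation of $\tr K=0$ requires $\Delta N=N(|K|^{2}+R_{\mu\nu}u^{\mu}u^{\nu})$. By \eqref{eq:ein} this reads
\begin{equation}
\left[-\Delta+\frac{3p}{2}+|K|^{2}+p\,\xi^{2}
+\kappa^{2}\left(\varepsilon+\frac12T\right)\right]N=\frac{3p}{2}.
\end{equation}
Suppose there is no matter, or that it obeys the strong energy condition. By the maximum principle there is then a unique solution tending to $1$ at infinity, and it satisfies $0<N\le1$. So the lapse is regular for all data.

The first line of \eqref{eq:ham} is homogeneous of degree one in $(N,N^{i})$. By Euler's identity it vanishes when the equations for $N$ and $N^{i}$ hold, and
\begin{equation}
\mathcal{E}=\frac{p}{\kappa^{2}}\int\left(\sqrt{\gamma}-1\right)d^{3}x .
\label{eq:E}
\end{equation}
This is conserved because $\tr K=0$. Its integrand has no definite sign. We have to show that the constraints force space to have at least its Euclidean volume.

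\section{Volume comparison}

Let $\phi=(\phi^{1},\dots,\phi^{k})$ map a $k$-dimensional Riemannian manifold $M$ to a flat space. We write
\begin{equation}
\|d\phi\|\definition\max\sum_{a=1}^{k}e_{a}(\phi^{a}),
\label{eq:norm}
\end{equation}
the maximum being over orthonormal frames $e_{a}$. This is the sum of the singular values $\lambda_{a}$ of $d\phi$. For a function $f$ on $M$, Perelman's weighted scalar curvature\cite{P} is
\begin{equation}
W_{M}(f)\definition R_{M}+2\Delta f-|\nabla f|^{2}.
\end{equation}

We use the descent through stable hypersurfaces of Schoen and Yau,\cite{SY} in the form based on Gromov's surfaces of prescribed mean curvature.\cite{G,CL} Recent weighted versions are found in Ref.~\citen{BW}. To obtain a volume bound we follow a one-parameter family of such surfaces and differentiate the minimum value twice, an idea familiar from Bray's use of the isoperimetric profile.\cite{B}

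\begin{proposition}
Let $p>0$ and $0\le k\le3$. Let $M$ be a closed oriented Riemannian $k$-manifold, not necessarily connected, and let $\phi$ be a smooth map of total degree one from $M$ to the flat torus $(\mathbf{R}/L\mathbf{Z})^{k}$. If a smooth function $f$ satisfies
\begin{equation}
W_{M}(f)\ge2p\left(\|d\phi\|-k+f\right),
\label{eq:hyp}
\end{equation}
then $\int_{M}e^{-f}dV\ge L^{k}$.
\end{proposition}

\noindent\textit{Proof.}
For $k=0$, $M$ is a nonempty finite set and \eqref{eq:hyp} says $f\le0$, so the claim holds. Let $k\ge1$ and assume the claim for $k-1$. Let $\mu$ and $\mu_{\Sigma}$ denote volume and hypersurface area weighted by $e^{-f}$.

\textit{(i) Minimizing surfaces.}
Pass to the infinite cyclic cover
\begin{equation}
\tilde{M}=\{(x,z)\in M\times\mathbf{R}:\ z=\phi^{1}(x)\bmod L\},
\end{equation}
on which $z$ is a proper function. After a translation of the torus, $0$ is a regular value of $z$. Put $\Omega_{0}=\{z<0\}$. For sets $\Omega$ of finite perimeter that agree with $\Omega_{0}$ outside a compact set, and for $y\in\mathbf{R}$, define
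\begin{align}
\mathcal{V}(\Omega)&=\int(1_{\Omega}-1_{\Omega_{0}})\,d\mu,\\
\mathcal{A}_{y}(\Omega)&=\int_{\partial\Omega}d\mu_{\Sigma}
+p\int(1_{\Omega}-1_{\Omega_{0}})\,z\,d\mu-py\,\mathcal{V}(\Omega).
\end{align}

Extend the unit normal of $\{z=0\}$ to a compactly supported field $Z$ with $|Z|\le1$, and translate it to the level $z=nL$. Apply Gauss' theorem to $e^{-f}Z$ on $D=\Omega\cap\{z>nL\}$. It shows that removing $D$ raises the area term by at most $C\mu(D)$, where $C=\max|\mathrm{div}Z-Z\cdot\nabla f|$ does not depend on $n$. The other terms decrease by at least $p(nL-y)\mu(D)$. For large $n$, therefore, removing $D$ does not increase $\mathcal{A}_{y}$. The same holds for filling in $\{z<-nL\}$.

We may thus minimize inside a compact slab. Compactness and lower semicontinuity of the perimeter give a set $\Omega_{y}$ that minimizes $\mathcal{A}_{y}$ among all competitors. In ambient dimension at most seven, the boundary of such a minimizer is a smooth closed hypersurface (see Ref.~\citen{CL}, \S 3); for $k=1$ it is a finite set.

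The function $J(y)=\min\mathcal{A}_{y}$ is a minimum of affine functions, hence concave. Wherever it is differentiable, $J'(y)=-p\mathcal{V}(\Omega_{y})$. The translation $z\to z+L$ gives $J(y+L)=J(y)+\text{const}-py\,\mu(M)$. Since $J'$ is monotone, it follows that
\begin{equation}
p\,\mu(M)\ge\int_{0}^{L}\left(-J''(y)\right)dy .
\label{eq:J}
\end{equation}
Here $J''$ is the coefficient in the second-order Taylor expansion, which a concave function has at almost every point. Fix such a point $y$.

\textit{(ii) Second variation.}
Let $\Sigma=\partial\Omega_{y}$ have outward normal $\nu$, second fundamental form $B$ and mean curvature $H$. Deform it for a parameter distance $s$ with normal velocity $\rho$. The first variation of $\mathcal{A}_{y}$ is $\int(H-\partial_{\nu}f+p(z-y))\rho\,d\mu_{\Sigma}$ and vanishes. The second is $\int\rho\,\mathcal{D}\rho\,d\mu_{\Sigma}$, where
\begin{equation}
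\mathcal{D}\rho=-\Delta_{\Sigma}\rho+\nabla_{\Sigma}f\cdot\nabla_{\Sigma}\rho
-\left[|B|^{2}+\mathrm{Ric}(\nu,\nu)+\nabla^{2}f(\nu,\nu)-p\,\partial_{\nu}z\right]\rho .
\label{eq:D}
\end{equation}
The deformed set is a competitor for $\mathcal{A}_{y+s}=\mathcal{A}_{y}-ps\mathcal{V}$, and its value of $\mathcal{V}$ has changed by $s\int\rho\,d\mu_{\Sigma}+O(s^{2})$. Comparing the terms of order $s^{2}$, we get
\begin{equation}
J''(y)\le\int_{\Sigma}\left(\rho\,\mathcal{D}\rho-2p\rho\right)d\mu_{\Sigma}
\qquad\text{for every }\rho .
\label{eq:J2}
\end{equation}

On each component of $\Sigma$ the lowest eigenvalue of $\mathcal{D}$ is strictly positive. Otherwise large multiples of its positive eigenfunction would send the right-hand side of \eqref{eq:J2} to $-\infty$. Hence $\mathcal{D}\rho=p$ has a smooth solution, which is positive by the maximum principle. With this $\rho$ and $\hat{f}\definition f-\log\rho$, Eq.~\eqref{eq:J2} becomes
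\begin{equation}
-J''(y)\ge p\int_{\Sigma}e^{-\hat{f}}\,dV_{\Sigma}.
\label{eq:J3}
\end{equation}

\textit{(iii) Descent.}
The Gauss equation is $R_{\Sigma}=R_{M}-2\mathrm{Ric}(\nu,\nu)+H^{2}-|B|^{2}$, and $\Delta f=\Delta_{\Sigma}f+H\partial_{\nu}f+\nabla^{2}f(\nu,\nu)$. Therefore
\begin{align}
W_{\Sigma}(f)&=W_{M}(f)-2\mathrm{Ric}(\nu,\nu)-2\nabla^{2}f(\nu,\nu)
+(H-\partial_{\nu}f)^{2}-|B|^{2},\\
W_{\Sigma}(\hat{f})&=W_{\Sigma}(f)-\frac2\rho\left(\Delta_{\Sigma}\rho
-\nabla_{\Sigma}f\cdot\nabla_{\Sigma}\rho\right)+|\nabla_{\Sigma}\log\rho|^{2}.
\end{align}
Inserting $\mathcal{D}\rho=p$, we find
\begin{equation}
W_{\Sigma}(\hat{f})=W_{M}(f)+(H-\partial_{\nu}f)^{2}+|B|^{2}
+|\nabla_{\Sigma}\log\rho|^{2}+2p\left(\frac1\rho-\partial_{\nu}z\right).
\end{equation}
These formulas also hold for $k=1$, when all tangential terms are zero.

Let $\hat{\phi}$ be the restriction of $(\phi^{2},\dots,\phi^{k})$ to $\Sigma$. Taking $e_{1}=\nu$ in \eqref{eq:norm} gives $\|d\phi\|\ge\partial_{\nu}z+\|d\hat{\phi}\|$. We also have $1/\rho\ge1-\log\rho$. Thus \eqref{eq:hyp} implies
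\begin{equation}
W_{\Sigma}(\hat{f})\ge2p\left(\|d\hat{\phi}\|-(k-1)+\hat{f}\right).
\end{equation}
Since $\Sigma$ is homologous to $\{z=0\}$, the map $\hat{\phi}$ has total degree one. The induction hypothesis and \eqref{eq:J3} give $-J''\ge pL^{k-1}$ almost everywhere. Then \eqref{eq:J} yields $\mu(M)\ge L^{k}$.
\hfill$\square$

\medskip
We now return to $\mathbf{R}^{3}$ with $\phi^{i}=x^{i}$. The $\lambda_{a}^{2}$ are the eigenvalues of $\gamma^{ik}\delta_{kj}$, and $\lambda_{1}\lambda_{2}\lambda_{3}=1/\sqrt{\gamma}$. Define
\begin{gather}
\sigma\definition R_{\gamma}-2p\left(\|d\phi\|-3\right),
\label{eq:sigma}\\
I[v]\definition\int\left[4|\nabla v|^{2}+\sigma v^{2}
+2p\left(v^{2}\log v^{2}-v^{2}+1\right)\right]dV .
\end{gather}
The expression in the last parentheses is nonnegative. The functional $I$ is of the same type as the expander entropy of Ref.~\citen{FIN}. The reduction to a torus below follows a device used by Lohkamp\cite{Lo} in general relativity.

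\begin{proposition}
Let $\gamma_{ij}$ be asymptotically flat and $p>0$. There is a smooth $v>0$, with $v-1=O(|x|^{-q})$, such that
\begin{equation}
4\Delta v=\sigma v+4p\,v\log v
\label{eq:v}
\end{equation}
and
\begin{equation}
2p\int\left(\sqrt{\gamma}-1\right)d^{3}x\ge I[v].
\label{eq:vol}
\end{equation}
If $\sigma\ge0$, the left-hand side is nonnegative and vanishes only for $\gamma_{ij}=\delta_{ij}$.
\end{proposition}

\noindent\textit{Proof.}
With $v=e^{-f/2}$, Eq.~\eqref{eq:v} reads
\begin{equation}
\sigma+2\Delta f-|\nabla f|^{2}-2pf=0,
\label{eq:f}
\end{equation}
which is the case of equality in \eqref{eq:hyp}. Put $b=(1+|x|^{2}/\ell^{2})^{-q/2}$. Choose $c>0$ so that $|\sigma|\le pcb$ for $\ell=1$, and hence for every $\ell\ge1$. Since $|\nabla b|+|\Delta b|\le Cb/\ell$, we can then take $\ell$ so large that $2|\Delta b|+c|\nabla b|^{2}\le pb$.

The left-hand side of \eqref{eq:f} is now nonnegative for $f=-cb$ and nonpositive for $f=cb$. So $e^{cb/2}$ is a supersolution and $e^{-cb/2}$ a subsolution of \eqref{eq:v}. Solving between them on larger and larger balls gives a smooth solution with $|f|\le cb$. Interior elliptic estimates on unit balls show that the first and second derivatives of $f$ are $O(|x|^{-q})$ as well.

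Next cut off $\gamma_{ij}-\delta_{ij}$ and $f$ smoothly between $|x|=L/4$ and $|x|=L/3$, and identify opposite faces of the cube $|x^{i}|\le L/2$. On the resulting torus, \eqref{eq:hyp} fails by at most $O(L^{-q})$. It is restored by subtracting a constant $C'L^{-q}$ from $f$. By Proposition 1, the weighted volume of the cut-off data is at least $L^{3}e^{-C'L^{-q}}\ge L^{3}-C'L^{3-q}$. Letting $L\to\infty$, we obtain
\begin{equation}
\int\left(v^{2}\sqrt{\gamma}-1\right)d^{3}x\ge0 .
\label{eq:wv}
\end{equation}
Multiplying \eqref{eq:v} by $v$ and integrating gives $I[v]=2p\int(1-v^{2})\,dV$. Together with \eqref{eq:wv} this proves \eqref{eq:vol}.

If $\sigma\ge0$, every term of $I[v]$ is nonnegative. Suppose in addition that $\int(\sqrt{\gamma}-1)\,d^{3}x=0$. Then $\sigma=0$ everywhere. Apply \eqref{eq:vol} to the metric $e^{2sw}\gamma_{ij}$, where $w$ is smooth and compactly supported and $s$ is small. Its function $\sigma_{s}$ has compact support, and
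\begin{equation}
\sigma_{s}=s\left(-2wR_{\gamma}-4\Delta w+2pw\|d\phi\|\right)+O(s^{2}).
\end{equation}
We may take $c=O(|s|)$ with $\ell$ fixed, so that $v_{s}=1+O(s)$. Keeping only the term $\sigma_{s}v_{s}^{2}$ in $I$, we find
\begin{equation}
6ps\int w\,dV\ge s\int\left(2p\|d\phi\|-2R_{\gamma}\right)w\,dV+O(s^{2}).
\end{equation}
This holds for both signs of $s$ and every $w$, so $R_{\gamma}=p(\|d\phi\|-3)$. Comparison with $\sigma=0$ gives $\lambda_{1}+\lambda_{2}+\lambda_{3}=3$. The inequality of arithmetic and geometric means then gives $\sqrt{\gamma}\ge1$, with equality only where all $\lambda_{a}=1$. As the integral of $\sqrt{\gamma}-1$ is zero, $\gamma_{ij}=\delta_{ij}$.
\hfill$\square$

\section{Positive energy}

Since $\gamma^{ij}\delta_{ij}=\sum\lambda_{a}^{2}$, the first constraint of \eqref{eq:con} says precisely that
\begin{equation}
\sigma=|K|^{2}+p\,\xi^{2}+p\sum_{a}(\lambda_{a}-1)^{2}+2\kappa^{2}\varepsilon .
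\end{equation}
Combining this with \eqref{eq:E} and Proposition 2 gives our main result.

\begin{theorem}
In the model \eqref{eq:L}, all asymptotically flat solutions of the constraints with $\varepsilon\ge0$ satisfy
\begin{equation}
\mathcal{E}\ge\int\left\{\varepsilon v^{2}+\frac{v^{2}}{2\kappa^{2}}
\left[|K|^{2}+p\,\xi^{2}+p\sum_{a}(\lambda_{a}-1)^{2}\right]
+\frac{2}{\kappa^{2}}|\nabla v|^{2}\right\}dV\ge0,
\end{equation}
where $v>0$ is the function of Proposition 2. The energy vanishes only for the flat data $\gamma_{ij}=\delta_{ij}$, $K_{ij}=0$, $\xi^{i}=0$, $\varepsilon=0$.
\end{theorem}

There are many data to which this applies. Let $\bar{\gamma}_{ij}$ be any metric equal to $\delta_{ij}$ for $|x|\ge r_{0}$, and let $\bar{\varepsilon}\ge0$ be any smooth function supported in $|x|\le r_{0}$. Take $K=0$, $\xi=0$, $\gamma_{ij}=\psi^{4}\bar{\gamma}_{ij}$ and $\varepsilon=\psi^{-4}\bar{\varepsilon}$. The constraints reduce to
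\begin{equation}
-8\bar{\Delta}\psi+\left(R_{\bar{\gamma}}-p\,\bar{\gamma}^{ij}\delta_{ij}
-2\kappa^{2}\bar{\varepsilon}\right)\psi+3p\,\psi^{5}=0 .
\end{equation}
Choose $\beta>0$ with $16\beta^{2}\le3p$. Then $\max\{0,\tanh\beta(|x|-r_{0})\}$ is a subsolution. The function $\min\{C_{1},1+C_{2}e^{-\beta|x|}\}$ is a supersolution if first $C_{1}$ and then $C_{2}$ are taken large. The solution between them is positive by the strong maximum principle, and tends to $1$ exponentially. Thus the conformal geometry inside the ball can be arbitrarily far from flat.

\section{The PT model}

The simplest ghost-free completion of the PT model is the minimal dRGT theory. In tetrad form\cite{HinR} it reads
\begin{equation}
L=\frac{1}{2\kappa^{2}}\sqrt{-g}\left[R-2m^{2}
\left(e_{k}^{\ \mu}\partial_{\mu}\phi^{k}-3\right)\right],\qquad k=0,\dots,3 .
\label{eq:drgt}
\end{equation}
Local Lorentz variations make $S_{\mu\nu}\definition e_{k\mu}\partial_{\nu}\phi^{k}$ symmetric. With $\mathcal{G}_{\mu\nu}$ the Einstein tensor, the other field equations are
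\begin{equation}
\mathcal{G}_{\mu\nu}=m^{2}\left[S_{\mu\nu}-g_{\mu\nu}(S^{\rho}_{\ \rho}-3)\right]
+\kappa^{2}T_{\mu\nu},\qquad \nabla_{\mu}e_{k}^{\ \mu}=0 .
\label{eq:drgteq}
\end{equation}
We again set $\phi^{\mu}=x^{\mu}$, and include in asymptotic flatness the same fall-off for $e_{k}^{\ \mu}-\delta_{k}^{\mu}$.

Write $e_{k}=n_{k}u+V_{k}$, with $V_{k}$ tangent to the slice and $n_{0}=(1+n_{i}n_{i})^{1/2}$. Then
\begin{equation}
\sqrt{-g}\,e_{k}^{\ \mu}\delta^{k}_{\mu}
=\sqrt{\gamma}\left(n_{0}-n_{i}N^{i}+NV_{i}^{\ i}\right).
\end{equation}
The argument of \S 3 now gives
\begin{gather}
R_{\gamma}=|K|^{2}-(\tr K)^{2}+2m^{2}\left(V_{i}^{\ i}-3\right)+2\kappa^{2}\varepsilon,
\label{eq:dcon}\\
\mathcal{E}=\frac{m^{2}}{\kappa^{2}}\int\left(n_{0}\sqrt{\gamma}-1\right)d^{3}x .
\label{eq:dE}
\end{gather}
We have $n^{k}e_{k}=-u$ and $n^{k}n_{k}=-1$. Hence the combination $n^{k}\nabla_{\mu}e_{k}^{\ \mu}=0$ contains no time derivative of $n_{k}$, and gives the secondary constraint
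\begin{equation}
\tr K=-V_{k}(n^{k}).
\label{eq:sec}
\end{equation}

The matrix $V_{j}^{\ i}=\gamma^{il}S_{lj}$ is self-adjoint with respect to $\gamma_{ij}$. Since $\gamma(V_{i},V_{j})=\delta_{ij}+n_{i}n_{j}$, its square is $\gamma^{il}(\delta_{lj}+n_{l}n_{j})$. It is therefore invertible everywhere. It tends to the identity at infinity, so it is the positive square root, and
\begin{equation}
V_{i}^{\ i}\ge\|d\phi\| .
\label{eq:Vineq}
\end{equation}

\begin{theorem}
In the theory \eqref{eq:drgt}, an asymptotically flat solution of the constraints has $\mathcal{E}\ge0$ in each of the following cases.

\noindent{\rm(a)} $\tr K=0$ and $\varepsilon\ge0$. In this case $\mathcal{E}=0$ only for the flat data.

\noindent{\rm(b)} The data are spherically symmetric and the matter obeys the dominant energy condition.
\end{theorem}

\noindent\textit{Proof.}
(a) Take $p=m^{2}$ in \eqref{eq:sigma}. Equations \eqref{eq:dcon} and \eqref{eq:Vineq} give $\sigma\ge|K|^{2}+2\kappa^{2}\varepsilon\ge0$. Since $n_{0}\ge1$, Proposition 2 and \eqref{eq:dE} give $\mathcal{E}\ge0$. Equality forces $n_{i}=0$ and $\gamma_{ij}=\delta_{ij}$. Then $\sigma=0$, so $K$ and $\varepsilon$ vanish.

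(b) Write the spatial metric as $ds^{2}+r(s)^{2}d\Omega^{2}$, and put $|x|=F(s)$ and $\nu=\partial_{s}$. A prime denotes $d/ds$. The tetrad is boosted radially, with $n_{0}=\cosh\chi$ and $n_{i}=\sinh\chi\,x^{i}/|x|$. Equations \eqref{eq:sec} and \eqref{eq:drgteq} give
\begin{gather}
\tr K=-\chi'-\frac2r\sinh\chi,
\label{eq:s1}\\
\mathcal{G}(u,u\pm\nu)\ge m^{2}\left(e^{\mp\chi}F'+\frac{2F}{r}-3\right),
\label{eq:s2}
\end{gather}
where the energy condition was used in the second line.

Let $K_{r}=K(\nu,\nu)$ and $\dot{r}=u(r)$, so that $\tr K=K_{r}+2\dot{r}/r$. The Hamiltonian and momentum constraints are
\begin{equation}
r''=\frac{1-r'^{2}+\dot{r}^{2}}{2r}+K_{r}\dot{r}-\frac r2\mathcal{G}(u,u),\qquad
\dot{r}'=K_{r}r'-\frac r2\mathcal{G}(u,\nu).
\end{equation}
For $X_{\pm}=r'\pm\dot{r}$ they become
\begin{equation}
X_{\pm}'=\frac{1+X_{+}X_{-}}{2r}-\frac{X_{\pm}^{2}}{r}\pm X_{\pm}\tr K
-\frac r2\mathcal{G}(u,u\pm\nu).
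\end{equation}
Put $Y_{\pm}=e^{\pm\chi}X_{\pm}$. By \eqref{eq:s1} the terms in $\chi'$ cancel, and \eqref{eq:s2} yields
\begin{multline}
\left(\frac{Y_{\pm}}{r}\right)'\le\frac{e^{\pm\chi}}{r^{2}}
\left(\frac12-\frac32X_{\pm}^{2}\mp2X_{\pm}\sinh\chi\right)\\
-\frac{m^{2}}{2}\left[F'+e^{\pm\chi}\left(\frac{2F}{r}-3\right)\right].
\label{eq:s3}
\end{multline}

Now define
\begin{equation}
\Phi\definition F+\frac{Y_{+}+Y_{-}-2}{m^{2}r}.
\end{equation}
Add the two inequalities \eqref{eq:s3}, use $2r'=X_{+}+X_{-}$, and eliminate $F$ in favor of $\Phi$. The remaining terms combine into squares:
\begin{equation}
\Phi'\le\left(3-\frac{2\Phi}{r}\right)\cosh\chi
-\frac{3}{2m^{2}r^{2}}\sum_{\pm}e^{\mp\chi}(Y_{\pm}-1)^{2}.
\end{equation}
Since $\zeta^{2}(3-2\zeta)\le1$ for $\zeta\ge0$, the function $\Phi_{+}=\max\{\Phi,0\}$ satisfies
\begin{equation}
\frac13\left(\Phi_{+}^{3}\right)'\le r^{2}\cosh\chi .
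\end{equation}
At the center $Y_{+}+Y_{-}=2+O(s^{2})$, so $\Phi(0)=0$. At infinity $\Phi-F=O(F^{-q})$, so $\Phi_{+}^{3}-F^{3}\to0$. Therefore
\begin{equation}
\mathcal{E}=\frac{4\pi m^{2}}{\kappa^{2}}\lim_{s\to\infty}
\left(\int_{0}^{s}r^{2}\cosh\chi\,ds-\frac13F^{3}\right)\ge0 .
\end{equation}
\hfill$\square$

\section{Summary and Discussions}

One additional term turns Hamamoto's completion of the ASG model into a theory with a positive energy theorem. The ghost is absent, and flat spacetime carries five modes of mass $m$. It is the unique ground state among all asymptotically flat data with nonnegative matter density. The BRS invariance and the regular massless limit are kept. Like the condensate model of Ref.~\citen{H}, the theory singles out $\phi^{0}$ and is not Lorentz invariant. Here the breaking is already present in the quadratic Lagrangian, although it does not show in the free spectrum.

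For the Lorentz-invariant theory \eqref{eq:drgt}, Theorem 2 confirms the positivity expected by Volkov on two classes of large data. The first includes all time-symmetric data, with no spatial symmetry. The second is the whole spherically symmetric sector. Only the constraints are used, and no assumption about the regularity of the lapse is needed.

The general dRGT problem remains open. We have not treated data of the minimal theory that are neither maximal nor spherical; the slices are fixed by $\phi^{0}$, so maximality is a real restriction there. For other dRGT mass terms the constraints alone need not suffice, since Ref.~\citen{V} gives asymptotically flat solutions of them with negative energy and singular lapse. Finally, our results concern the energy of initial data, and make no claim about the absence of singularities in their evolution.

\end{document}
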